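\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[A direct proof of gradient regularity]{A direct proof of gradient regularity for parabolic double phase systems with time-only coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh recently showed that solutions of degenerate parabolic double phase systems have H\"older continuous gradients for all $2\le p<q$, provided that the modulating coefficient is a H\"older continuous function of time alone. We give a shorter proof, which uses no approximating systems and quotes no regularity theorem for nonlinear problems. After a change of the time variable, either the supremum of the gradient drops on a smaller cylinder or the system is a small perturbation of the heat equation. The argument also covers bounded measurable coefficients and all solutions of finite energy.
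\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec:intro}
This paper concerns the system
\begin{equation}\label{eq:main}
u_t-\dv\cA(t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T)
\end{equation}
for a map $u:\Omega_T\to\R^N$ on a bounded open set $\Omega\subset\R^n$, with $n\ge2$, $N\ge1$ and
\begin{equation}\label{eq:field}
\cA(t,\xi)=G(t,|\xi|)\,\xi,\qquad G(t,s)=s^{p-2}+a(t)s^{q-2}.
\end{equation}
We assume $2\le p<q<\infty$ and $0\le a\in L^\infty(0,T)$, and we denote the energy density by $H(t,s)=G(t,s)s^2$. Our aim is a simple proof of the theorem of Oh \cite[Theorem 1.4]{Oh} that $Du$ is locally H\"older continuous whenever $a$ is H\"older continuous, however large $q-p$ may be.

If the coefficient varies in space, a restriction on $q-p$ is necessary already for elliptic problems \cite{ELM,CM}, and such restrictions also appear in the parabolic theory \cite{BDM,KKM}. If the coefficient is constant, \eqref{eq:main} has Orlicz growth and no restriction is needed. For systems of that kind, the theory of Uhlenbeck \cite{U} and of DiBenedetto and Friedman \cite{DF} was extended by Lieberman \cite{Lie}, by Diening, Scharle and Schwarzacher \cite{DSS}, and by Ok, Scilla and Stroffolini \cite{OSS}. Measurable dependence on time is known to be admissible when the growth function is fixed; see \cite{BDGLS} for $p$-Laplace systems and \cite{An} for scalar equations with Orlicz growth. Adimurthi, Ghosh and Tewary \cite{AGT} treated double phase equations with a coefficient $a(t)$, assuming that the gradient is bounded.

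Oh observed that \eqref{eq:main} is invariant under spatial translations and that its ellipticity ratio is at most $q-1$. From these facts he derives a gradient bound by Moser iteration for nondegenerate systems of quadratic growth, and he transfers it to $u$ by two successive approximations. He then checks that the $C^{1,\alpha}$ theory of \cite{OSS} applies uniformly to the systems with frozen coefficient, and concludes by comparison and interpolation. We keep his two observations, but we need neither the approximations, nor the theory of \cite{OSS}, nor the frozen systems.

We work with the following notion of solution.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:main} is a map $u\in L^2(0,T;W^{1,2}(\Omega,\R^N))$ with $H(t,|Du|)\in L^1(\Omega_T)$ which satisfies \eqref{eq:main} in the sense of distributions. Weak solutions in other cylinders are defined in the same way.
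\end{definition}

The solutions considered in \cite{Oh} belong to $C(0,T;L^2)\cap L^q(0,T;W^{1,q})$, so they are included. For $z_0=(x_0,t_0)$ let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. We write $[f]_{\gamma;Q}$ for the $\gamma$-H\"older seminorm of $f$ on $Q$ with respect to the distance $\max\{|x_1-x_2|,|t_1-t_2|^{1/2}\}$, and $C^{\gamma,\gamma/2}$ for the corresponding space. The first step is the gradient bound of \cite[Theorem 1.3]{Oh}, which we prove anew.

\begin{theorem}\label{thm:Lip}
If $u$ is a weak solution of \eqref{eq:main} and $Q_r(z_0)\subset\Omega_T$, then
\begin{equation}\label{eq:Lip}
\sup_{Q_{r/2}(z_0)}|Du|\le c\left(\fint_{Q_r(z_0)}[H(t,|Du|)+1]\,dz\right)^{1/2}
\end{equation}
with $c=c(n,q)\ge1$.
\end{theorem}

The main result requires no continuity of the coefficient.

\begin{theorem}\label{thm:Holder}
There are $\alpha\in(0,\frac12]$ and $c\ge1$, depending only on $n$ and $q$, such that every weak solution of \eqref{eq:main} satisfies $Du\in C^{\alpha,\alpha/2}_{\loc}(\Omega_T)$ and
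\begin{equation}\label{eq:Holder}
[Du]_{\alpha;Q_R(z_0)}\le cM\Bigl(\frac KR\Bigr)^{\alpha}\qquad\text{whenever }Q_{4R}(z_0)\subset\Omega_T.
\end{equation}
Here $M$ is the right-hand side of \eqref{eq:Lip} for $r=4R$, and $K^2=\sup_tG(t,M)$.
\end{theorem}

Oh's theorem is expressed through an exponent for systems with constant coefficients. Call $\beta_0\in(0,1)$ an \emph{autonomous exponent} if it has the following property. Let $0\le\theta\le1$, and let $w$ be a weak solution in $Q_1$ of the system with $G(t,s)=\theta s^{p-2}+(1-\theta)s^{q-2}$, whose energy density has mean at most $K_0$. Then
\begin{equation}\label{eq:auto}
\sup_{Q_{1/2}}|Dw|\le C_0,\qquad \osc_{Q_\rho}Dw\le C_0\rho^{\beta_0}\quad\text{for }0<\rho\le\tfrac14,
\end{equation}
with $C_0=C_0(n,N,p,q,K_0)$. In \cite[Lemma 5.1]{Oh} the existence of such an exponent is deduced from \cite{OSS}. We recover both that lemma and \cite[Theorem 1.4]{Oh}.

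\begin{corollary}\label{cor:Oh}
The number $\beta_0=\alpha$ is an autonomous exponent. Suppose that $|a(t_1)-a(t_2)|\le[a]_\beta|t_1-t_2|^\beta$ on $(0,T)$ for some $\beta\in(0,1]$, and let $u$ be a weak solution of \eqref{eq:main}. Then $Du\in C^{\gamma,\gamma/2}_{\loc}(\Omega_T)$ with
\[
\gamma=\frac{8\beta\beta_0}{p(n+2+2\beta_0)+8\beta}.
\]
For $Q_{4R}(z_0)\Subset\Omega_T$, the seminorm $[Du]_{\gamma;Q_R(z_0)}$ is bounded in terms of $n$, $N$, $p$, $q$, $\beta$, $[a]_\beta$, $\|a\|_{L^\infty}$, $R$ and $\fint_{Q_{4R}(z_0)}[H(t,|Du|)+1]\,dz$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:Holder} gives more than the corollary, since $\gamma<\beta_0$ and \eqref{eq:Holder} involves neither $\beta$ nor $[a]_\beta$. It also covers the natural energy class, which was left open in \cite{Oh}. No value of $\beta_0$ is specified in \cite{Oh}, and nothing is lost by our choice: by Remark \ref{rem:any}, the conclusion of the corollary holds for every autonomous exponent.
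\end{remark}

The proof has two parts. In the first we show that $(|Du|-\ell)_+^2$ is a subsolution of a scalar linear equation for each $\ell>0$. The formal computation goes back to Uhlenbeck \cite{U}. To justify it we follow \cite{DSS} in testing with a function of the discrete gradient and in dominating the result by difference quotients of $V=G^{1/2}Du$. In \cite{DSS} the limit is then identified with the help of approximating systems. We identify it pointwise instead. Where $Du\ne0$, second derivatives of $u$ can be read off from $DV$, and where $Du=0$, the majorant tends to zero. A De Giorgi iteration, as in \cite{DSS}, then gives Theorem \ref{thm:Lip}.

The second part is a short version of the alternative of DiBenedetto and Friedman \cite{DF}. If $|Du|\le\mu$, we take $\int G(t,\mu)\,dt$ as the new time variable. This reduces matters to $|Du|\le1$ and $G(t,1)=1$ for \emph{every} $t$, and then
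\[
u_t-\Delta u=\dv F\qquad\text{with}\quad|F|\le(q-1)(1-|Du|).
\]
If $1-|Du|$ is small on average, comparison with the heat equation shows at once that $Du$ is close to a nonzero constant on a smaller cylinder, and the linearization of \cite{DF} applies. If it is not small, the weak Harnack inequality lowers the supremum of $|Du|$, as in the elliptic argument of Giaquinta and Modica \cite{GM}. The two simplifying steps, which we have not seen elsewhere, are the pointwise identification of the limit and this use of the heat equation.

Section \ref{sec:prelim} contains elementary inequalities and two facts about linear problems. The subsolution property is proved in Section \ref{sec:second}, Theorem \ref{thm:Lip} in Section \ref{sec:Lip}, and Theorem \ref{thm:Holder} and its corollary in Section \ref{sec:Holder}.

\section{\bf Preliminaries}\label{sec:prelim}
Constants $c,c_1,c_2,\dots$ depend only on $n$ and $q$, and $\simeq$ denotes equivalence up to such constants. Suprema, infima and oscillations are essential ones. Backward cylinders are denoted by $Q_r^-(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$, and we omit $z_0$ when it is the origin. We write $(f)_{z_0,r}$ for the mean of $f$ over $Q_r^-(z_0)$, and $\xi_k\in\R^N$ for the $k$-th column of $\xi\in\R^{N\times n}$. A \emph{cutoff function} for a cylinder is a smooth function with values in $[0,1]$ which vanishes near its bottom and its lateral boundary.

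To have a class of systems that is stable under rescaling, we replace $G$ from now on by
\begin{equation}\label{eq:class}
G(t,s)=b(t)s^{p-2}+a(t)s^{q-2},\qquad a,b\ge0,\quad a+b\ge1,
\end{equation}
with bounded measurable $a$ and $b$, and we define $\cA$, $H$ and weak solutions accordingly. Theorems \ref{thm:Lip} and \ref{thm:Holder} will be proved in this generality. The class is preserved by the parabolic scaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$. With $G'=\partial_sG$, we have
\begin{equation}\label{eq:G}
0\le sG'\le(q-2)G,\qquad G(t,\lambda s)\ge\lambda^{q-2}G(t,s),\qquad G(t,1)\ge1
\end{equation}
for $s>0$ and $0<\lambda\le1$.

Let $\cV(t,\xi)=G(t,|\xi|)^{1/2}\xi$. For $\xi\ne0$ the derivatives $\partial_\xi\cA$ and $\partial_\xi\cV$ are symmetric, with eigenvalues in $[G,(q-1)G]$ and $[G^{1/2},\frac q2G^{1/2}]$ respectively. The map $\cV(t,\cdot)$ is a homeomorphism of $\R^{N\times n}$ and a diffeomorphism away from the origin. With $g=G(t,|\xi|+|\zeta-\xi|)$, we have the familiar inequalities (cf.\ \cite{DE})
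\begin{equation}\label{eq:alg}
\begin{gathered}
(\cA(t,\zeta)-\cA(t,\xi))\cdot(\zeta-\xi)\simeq|\cV(t,\zeta)-\cV(t,\xi)|^2\simeq g|\zeta-\xi|^2,\\
|\cA(t,\zeta)-\cA(t,\xi)|\le cg|\zeta-\xi|.
\end{gathered}
\end{equation}
They follow by integration along the segment $[\xi,\zeta]$, since $G(t,|\cdot|)\le g$ on the segment and $G(t,|\cdot|)\ge6^{2-q}g$ on a quarter of it.

If $B$ is a ball of radius at most $1$ and $f\in L^2(I;W_0^{1,2}(B))$, then H\"older's inequality and the embedding $W^{1,2}_0(B)\subset L^{2n/(n-1)}(B)$ give, for measurable $v$,
\begin{equation}\label{eq:Sob}
\int_{B\times I}f^2|v|^{2/n}\,dz\le c\left(\sup_{t\in I}\int_Bv^2\,dx\right)^{1/n}\int_{B\times I}|Df|^2\,dz.
\end{equation}

We quote the classical weak Harnack inequality for scalar linear equations, see \cite{Mo} and \cite[Theorem 1.2]{Tr}, in the following form.

\begin{lemma}\label{lem:Harnack}
Let $\Gamma$ be a measurable field of symmetric $n\times n$ matrices on $Q_1^-$ with eigenvalues in $[2^{2-q},q-1]$. Let $y\ge0$ be bounded, with $Dy\in L^2_{\loc}(Q_1^-)$ and $y_t-\dv(\Gamma Dy)\ge0$ in distributions. Then for $0<\sigma<\frac14$,
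\[
\int_{B_{1/2}\times(-\frac14,-2\sigma^2)}y\,dz\le C_\sigma\inf_{Q_\sigma^-}y,\qquad C_\sigma=C(n,q,\sigma)\ge1.
\]
\end{lemma}

The second linear fact is a standard estimate of Campanato type.

\begin{lemma}\label{lem:linear}
Let $\cB(t)$ be symmetric linear maps of $\R^{N\times n}$, measurable in $t$, with eigenvalues in $[2^{2-q},q-1]$. Suppose that $w,Dw,F\in L^2(Q_r^-(z_0))$ and $w_t-\dv(\cB(t)Dw)=\dv F$. Then for $0<\tau\le1$,
\[
\fint_{Q^-_{\tau r}(z_0)}|Dw-(Dw)_{z_0,\tau r}|^2\,dz\le c\fint_{Q_r^-(z_0)}\bigl[\tau^2|Dw|^2+\tau^{-n-2}|F|^2\bigr]\,dz.
\]
\end{lemma}

\begin{proof}
We may assume $Q_r^-(z_0)=Q_1^-$ and $\tau\le\frac12$. Let $w_1$ solve the same linear system with zero initial and lateral values, so that $\|Dw_1\|_{L^2}\le c\|F\|_{L^2}$. Then $w_0=w-w_1$ solves the homogeneous system, and so do its spatial difference quotients. Repeated use of the Caccioppoli inequality gives, for each $m\ge1$,
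\[
\sup_{-1/4<t<0}\int_{B_{1/2}}|D^mw_0|^2\,dx\le C(n,q,m)\int_{Q_1^-}|Dw_0|^2\,dz.
\]
By the Sobolev embedding, $|D^2w_0|+|D^3w_0|\le c\|Dw_0\|_{L^2}$ in $Q^-_{1/2}$, and the system gives $|\partial_tDw_0|\le c|D^3w_0|$. Hence $\osc_{Q_\tau^-}Dw_0\le c\tau(\|Dw\|_{L^2}+\|F\|_{L^2})$. Since $\fint_{Q_\tau^-}|Dw_1|^2\,dz\le c\tau^{-n-2}\|F\|_{L^2}^2$, the claim follows.
\end{proof}

\section{\bf Second order estimates and the subsolution property}\label{sec:second}
Let $u$ be a weak solution in $Q=B\times I$, where $B$ is a ball. We put
\[
W=|Du|,\qquad A=\cA(t,Du),\qquad V=\cV(t,Du),
\]
and $G$, $G'$ without arguments are evaluated at $(t,W)$. For small $h>0$ let
\begin{gather*}
\delta_kf(x,t)=\frac{f(x+he_k,t)-f(x,t)}h,\\
U=(\delta_1u,\dots,\delta_nu),\qquad g_k=G(t,W+h|\delta_kDu|).
\end{gather*}
Since $G$ does not depend on $x$, \eqref{eq:alg} yields
\begin{equation}\label{eq:discrete}
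\delta_kA\cdot\delta_kDu\simeq|\delta_kV|^2\simeq g_k|\delta_kDu|^2,\qquad|\delta_kA|\le cg_k|\delta_kDu|\le cg_k^{1/2}|\delta_kV|.
\end{equation}

The gradient $Du$ is finite in the norm $\|f\|_*=\|f\|_{L^p}+\|a^{1/q}f\|_{L^q}$. Spatial translations and mollifications commute with multiplication by $a(t)^{1/q}$, so they converge in this norm on $B'\times I$ for each $B'\Subset B$. As $U_k$ is an average of translates of $D_ku$, we get $\|U-Du\|_*+\|h\delta_kDu\|_*\to0$ there as $h\to0$. By H\"older's inequality, for every constant matrix $\xi$,
\begin{equation}\label{eq:conv}
g_k^{1/2}|U-\xi|\to G^{1/2}|Du-\xi|\qquad\text{in }L^2(B'\times I).
\end{equation}

Both results of this section come from one identity. Let $S\in C^2(\R^{N\times n})$ have bounded second derivatives, and write $S_k=\partial S/\partial\xi_k\in\R^N$. Then for $\varphi\in C_0^\infty(Q)$ and small $h$,
\begin{equation}\label{eq:identity}
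\int_QS(U)\varphi_t\,dz=\int_Q\sum_k\delta_kA\cdot D\bigl(\varphi S_k(U)\bigr)\,dz.
\end{equation}
To see this, mollify the equations $\partial_tU_k=\dv\delta_kA$ in $x$. The mollified function $U^\varepsilon$ is absolutely continuous in $t$, so the chain rule gives \eqref{eq:identity} for $U^\varepsilon$ and $(\delta_kA)^\varepsilon$. We may let $\varepsilon\to0$ because $U^\varepsilon\to U$ and $D(\varphi S_k(U^\varepsilon))\to D(\varphi S_k(U))$ in $\|\cdot\|_*$, while $\delta_kA=F_1+a^{1/q}F_2$ with $F_1\in L^{p'}$ and $F_2\in L^{q'}$.

\begin{lemma}\label{lem:Cacc}
We have $DV\in L^2_{\loc}(Q)$. For every $\xi\in\R^{N\times n}$ and every cutoff function $\eta$ for $Q$,
\[
\sup_{t\in I}\int_B\eta^2|Du-\xi|^2\,dx+\int_Q\eta^2|DV|^2\,dz\le c\int_Q\bigl(G|D\eta|^2+|\eta_t|\bigr)|Du-\xi|^2\,dz.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:identity} take $S=\frac12|\cdot-\xi|^2$ and $\varphi=\eta^2\chi(t)$, where $\chi$ approximates the indicator function of $(-\infty,t_1)$ with $t_1\in I$. By \eqref{eq:discrete} and Young's inequality,
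\[
\sup_{t\in I}\int_B\eta^2|U-\xi|^2\,dx+\sum_k\int_Q\eta^2|\delta_kV|^2\,dz\le c\sum_k\int_Q\bigl(g_k|D\eta|^2+|\eta_t|\bigr)|U-\xi|^2\,dz.
\]
Now let $h\to0$ and use \eqref{eq:conv}.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $\ell>0$ and $v=(W-\ell)_+$. On $\{W>\ell\}$ define
\[
\Gamma=G\,\mathrm{Id}+\frac{G'}{W}\,(D_iu\cdot D_ju)_{i,j=1}^n,
\]
a symmetric matrix with eigenvalues in $[G,(q-1)G]$, and put $\Gamma=\mathrm{Id}$ elsewhere. Then $Dv\in L^2_{\loc}(Q)$, $G|Dv|^2\le|DV|^2$, and
\begin{equation}\label{eq:sub}
\int_Q\Bigl[-\tfrac12v^2\varphi_t+v\,\Gamma Dv\cdot D\varphi+\varphi\,G|Dv|^2\Bigr]\,dz\le0\qquad\text{for }0\le\varphi\in C_0^\infty(Q).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: second derivatives where $W>0$.} On this set define
\[
Z_k=[\partial_\xi\cV(t,Du)]^{-1}D_kV\in\R^{N\times n},\qquad X_k=\frac{Du\cdot Z_k}{W}.
\]
These play the roles of $D_kDu$ and $D_kW$, and $G|X|^2\le G\sum_k|Z_k|^2\le|DV|^2$. The function $v$ is a piecewise $C^1$ function of $|V|$, Lipschitz uniformly in $t$. By the chain rule, $Dv=X$ on $\{W>\ell\}$ and $Dv=0$ almost everywhere else. This proves the first two assertions.

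We claim that the columns $Z_{ki}$ of $Z_k$ satisfy $Z_{ki}=Z_{ik}$. Sobolev functions are almost everywhere differentiable in the $L^1$ sense \cite[Section 6.1]{EG}. Thus, for almost every $(x,t)$, the functions $y\mapsto(V(x+ry,t)-V(x,t))/r$ converge in $L^1(B_1)$ to $\sum_ky_kD_kV(x,t)$ as $r\to0$. Suppose that $W(x,t)>0$. Then $\cV(t,\cdot)^{-1}$ is differentiable at $V(x,t)$, and by \eqref{eq:alg} the increments of $Du$ from $x$ are bounded by a fixed multiple of those of $V$. Therefore
\[
\frac{Du(x+ry,t)-Du(x,t)}r\to\sum_ky_kZ_k(x,t)\qquad\text{in }L^1(B_1).
\]
The left-hand side is a gradient in $y$. Hence the limit is curl free, which is the claim.

\emph{Step 2: a majorant.} Let $\Psi\in C^2([0,\infty))$ vanish on $[0,\ell]$, with $\Psi''$ nondecreasing and $\Psi''\le1$. Then $\Phi(s)=\Psi'(s)/s$ satisfies $\Phi\ge0$, $\Phi'\ge0$ and $\Phi+s\Phi'=\Psi''$. We use \eqref{eq:identity} with $S(\xi)=\Psi(|\xi|)$, so that $S_k(\xi)=\Phi(|\xi|)\xi_k$, and we call the integrand on its right-hand side $J_h$.

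At a given point let $m$ be an index for which $|\delta_mDu|$ is largest. Then $g_m$ is also largest, and \eqref{eq:discrete} gives
\[
|\delta_kA|\,|\delta_jDu|\le cg_m|\delta_mDu|^2\le c|\delta_mV|^2\qquad\text{for all }j,k.
\]
Hence, with $C$ independent of $h$,
\[
|J_h|\le C\sum_k\bigl(|\delta_kV|^2+|\delta_kV|\,g_k^{1/2}|U|\bigr).
\]
By Lemma \ref{lem:Cacc}, $\delta_kV\to D_kV$ in $L^2_{\loc}(Q)$. Together with \eqref{eq:conv}, this shows that the majorant converges in $L^1$ on the support of $\varphi$. So the functions $J_h$ are equi-integrable as $h\to0$.

\emph{Step 3: the pointwise limit.} Choose a sequence $h\to0$ along which $U$, $\delta_kV$ and $g_k^{1/2}|U|$ converge almost everywhere. Since $DV=0$ almost everywhere on $\{V=0\}=\{W=0\}$, the majorant shows that $J_h\to0$ almost everywhere on this set. Almost everywhere on $\{W>0\}$, the differentiability of $\cV(t,\cdot)^{-1}$ and $\cA(t,\cdot)$ gives
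\[
\delta_kDu\to Z_k,\qquad\delta_kA\to P_k:=GZ_k+G'X_kDu.
\]
By the symmetry from Step 1, $\sum_kD_ku\cdot Z_{ki}=WX_i$. It follows that $D|U|\to X$ and that
\[
\sum_kP_k\cdot(D_ku\otimes Y)=W\,\Gamma X\cdot Y\qquad\text{for all }Y\in\R^n,\text{ where }W>\ell.
\]
Moreover $\sum_kP_k\cdot Z_k\ge G\sum_k|Z_k|^2\ge G|X|^2$. Evaluating $\Phi$, $\Psi$ and their derivatives at $W$, we find
\begin{align*}
\lim J_h&=\sum_kP_k\cdot\bigl(\Phi\,D_ku\otimes D\varphi+\varphi\,\Phi'D_ku\otimes X+\varphi\,\Phi Z_k\bigr)\\
&\ge\Psi'\,\Gamma X\cdot D\varphi+\varphi\,(W\Phi'+\Phi)\,G|X|^2.
\end{align*}
By Vitali's theorem, \eqref{eq:identity} therefore yields
\[
\int_Q\bigl[-\Psi(W)\varphi_t+\Psi'(W)\,\Gamma Dv\cdot D\varphi+\varphi\,\Psi''(W)\,G|Dv|^2\bigr]\,dz\le0.
\]
Finally let $\Psi''$ increase to the indicator function of $(\ell,\infty)$. Since $v|\Gamma Dv|\le c|V||DV|$, dominated convergence gives \eqref{eq:sub}.
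\end{proof}

\section{\bf Lipschitz bounds}\label{sec:Lip}

\begin{proof}[Proof of Theorem \ref{thm:Lip}]
By parabolic scaling we may assume $Q_r(z_0)=Q_1$. For $L\ge2$ and $j\ge0$ put
\begin{gather*}
r_j=\tfrac12+2^{-j-1},\qquad\ell_j=L(1-2^{-j-1}),\\
v_j=(W-\ell_j)_+,\qquad f_j=G^{1/2}v_j,\qquad Y_j=\int_{Q_{r_j}}f_j^2\,dz.
\end{gather*}
Like $v_j$, the function $f_j$ is a Lipschitz function of $|V|$. By \eqref{eq:G} and $\ell_j\ge1$, we have $|Df_j|\le\frac q2G^{1/2}|Dv_j|$ and $v_j\le f_j$. Let $\eta$ be a cutoff function for $Q_{r_j}$ with $\eta=1$ on $Q_{r_{j+1}}$ and $|D\eta|^2+|\eta_t|\le c4^j$. Taking $\varphi=\eta^2\chi(t)$ in \eqref{eq:sub}, as in Lemma \ref{lem:Cacc}, and using Young's inequality, we obtain
\[
\sup_{|t|<r_j^2}\int_{B_{r_j}}(\eta v_j)^2\,dx+\int_{Q_{r_j}}|D(\eta f_j)|^2\,dz\le c\int_{Q_{r_j}}\bigl(G|D\eta|^2+|\eta_t|\bigr)v_j^2\,dz\le c4^jY_j.
\]
We have $f_{j+1}\le f_j$, and $v_j\ge2^{-j-2}L$ wherever $f_{j+1}>0$. Hence \eqref{eq:Sob} gives
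\[
Y_{j+1}\le\Bigl(\frac{2^{j+2}}L\Bigr)^{2/n}\int_{Q_{r_j}}(\eta f_j)^2(\eta v_j)^{2/n}\,dz\le c_0\,16^j\Bigl(\frac{Y_j}{L^2}\Bigr)^{1/n}Y_j.
\]
Choose $L^2=4+c_0^n16^{n^2}\int_{Q_1}H(t,W)\,dz$. Since $f_0^2\le H(t,W)$, we have $c_0(Y_0/L^2)^{1/n}\le16^{-n}$, and induction gives $Y_j\le16^{-nj}Y_0$. Thus $W\le L$ in $Q_{1/2}$, which proves \eqref{eq:Lip}.
\end{proof}

\section{\bf H\"older continuity of the gradient}\label{sec:Holder}
We call $u$ a \emph{normalized solution} if it is a weak solution in $Q_1^-$ with $W=|Du|\le1$, for some coefficients in \eqref{eq:class} with $a+b\equiv1$. In this case
\begin{equation}\label{eq:normal}
s^{q-2}\le G(t,s)\le1\qquad\text{for }0\le s\le1.
\end{equation}
For $0<r\le1$ let
\[
\omega(r)=\sup\Bigl\{\osc_{Q_r^-}Du:\ u\text{ is a normalized solution}\Bigr\}\le2.
\]
We shall prove that $\omega(r)\le cr^\alpha$. A change of time shows that $\omega$ controls every solution with bounded gradient.

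\begin{lemma}\label{lem:scale}
Let $u$ be a weak solution in $Q_\rho^-(z_0)$ with $|Du|\le\mu$, where $\mu>0$. Suppose that $m^2\le G(t,\mu)\le K^2$ for almost every $t$, with $0<m\le1\le K$. Then
\[
\osc_{Q_r^-(z_0)}Du\le\mu\,\omega\Bigl(\frac{Kr}{m\rho}\Bigr)\qquad\text{for }0<r\le\frac{m\rho}K.
\]
\end{lemma}

\begin{proof}
Put
\[
\tilde x=\frac{x-x_0}{m\rho},\qquad\tilde t=\frac1{(m\rho)^2}\int_{t_0}^tG(t',\mu)\,dt',\qquad\tilde u(\tilde x,\tilde t)=\frac{u(x,t)}{\mu m\rho}.
\]
This change of variables is bi-Lipschitz, so it may be made in the weak formulation. We find that $D\tilde u=Du/\mu$ and that $\tilde u$ solves the system with
\[
\tilde G(\tilde t,s)=\frac{G(t,\mu s)}{G(t,\mu)}.
\]
This function has the form \eqref{eq:class}, with coefficients whose sum is $1$. The image of $Q_\rho^-(z_0)$ contains $Q_1^-$, so $\tilde u$ is a normalized solution. The image of $Q_r^-(z_0)$ is contained in $Q^-_{Kr/(m\rho)}$, and the claim follows.
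\end{proof}

For a normalized solution and $Q_r^-(z)\subset Q_1^-$, we consider the excess
\[
E(z,r)=\fint_{Q_r^-(z)}|Du-(Du)_{z,r}|^2.
\]
The next lemma is the linearization step of \cite{DF}.

\begin{lemma}\label{lem:decay}
If $|(Du)_{z,r}|\ge\frac12$ and $0<\tau\le\frac12$, then
\[
E(z,\tau r)\le c_1\bigl(\tau^2+\tau^{-n-2}E(z,r)^{1/n}\bigr)E(z,r).
\]
\end{lemma}

\begin{proof}
By parabolic scaling let $Q_r^-(z)=Q_1^-$. Put $\xi=(Du)_{0,1}$, $w=u-\xi x$ and $\cB(t)=\partial_\xi\cA(t,\xi)$. By \eqref{eq:normal}, $\cB$ is as in Lemma \ref{lem:linear}, and
\[
w_t-\dv(\cB(t)Dw)=\dv F,\qquad F=\cA(t,Du)-\cA(t,\xi)-\cB(t)Dw.
\]
We have $|F|\le c|Dw|^2$. This follows from Taylor's formula where $|Dw|\le\frac14$, and from $|F|\le c$ elsewhere. Since $|\xi|\ge\frac12$ and $|Dw|\le2$, \eqref{eq:alg} also gives $|V-\cV(t,\xi)|\simeq|Dw|$.

Fix a cutoff function $\eta$ for $Q_1^-$ with $\eta=1$ on $Q^-_{1/2}$. We apply \eqref{eq:Sob} with $f=\eta|V-\cV(t,\xi)|$ and $v=\eta|Dw|$, and estimate both factors by Lemma \ref{lem:Cacc}. This gives
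\[
\int_{Q^-_{1/2}}|F|^2\,dz\le c\int_{Q^-_{1/2}}|Dw|^{2+2/n}\,dz\le cE(0,1)^{1+1/n}.
\]
It remains to apply Lemma \ref{lem:linear} in $Q^-_{1/2}$.
\end{proof}

\begin{proposition}\label{prop:alt}
There are $\sigma,\lambda\in(0,1)$ and $c_2$, depending only on $n$ and $q$, such that every normalized solution has at least one of the following properties:
\begin{enumerate}
\item[(i)] $\osc_{Q_r^-}Du\le c_2r^{1/2}$ for all $0<r\le1$;
\item[(ii)] $|Du|\le\lambda$ in $Q_\sigma^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\tau\in(0,\frac14]$ with $2c_1\tau\le1$, and put $\varepsilon=\tau^{n(n+4)}$. Let $\nu=\rho^{n+4}$, where $\rho=\rho(n,q)\in(0,\frac14]$ is chosen below.

\emph{Case 1: $\int_{Q^-_{1/2}}(1-W)\,dz\le\nu$.} We write the system as
\[
u_t-\Delta u=\dv F,\qquad F=(G(t,W)-1)Du.
\]
By \eqref{eq:normal}, $|F|\le W-W^{q-1}\le(q-1)(1-W)$, so $\int_{Q^-_{1/2}}|F|^2\,dz\le c\nu$. Let $z$ lie in the closure of $Q^-_{1/4}$. Lemma \ref{lem:linear}, applied in $Q^-_{1/4}(z)\subset Q^-_{1/2}$ with $\cB=\mathrm{Id}$, gives
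\[
E(z,\rho)\le c(\rho^2+\rho^{-n-2}\nu)\le c\rho^2.
\]
Consequently
\[
1-|(Du)_{z,\rho}|^2=E(z,\rho)+\fint_{Q_\rho^-(z)}(1-W^2)\le c\rho^2.
\]
We fix $\rho$ so small that these bounds imply $E(z,\rho)\le\varepsilon$ and $|(Du)_{z,\rho}|\ge\frac34$.

Let $E_j=E(z,\tau^j\rho)$ and $\xi^j=(Du)_{z,\tau^j\rho}$. We show by induction that $E_j\le\tau^j\varepsilon$ and $|\xi^j|\ge\frac12$. If this holds up to the index $j$, then Lemma \ref{lem:decay} gives $E_{j+1}\le2c_1\tau^2E_j\le\tau E_j$, and
\[
|\xi^{j+1}-\xi^0|\le\sum_{i=0}^j(\tau^{-n-2}E_i)^{1/2}\le2(\tau^{-n-2}\varepsilon)^{1/2}\le2\tau^4\le\tfrac14.
\]
This completes the induction, and so $E(z,r)\le cr$ for all $r\le\frac14$.

Summing the differences of successive means, we get $|Du(z)-(Du)_{z,r}|\le cr^{1/2}$ for almost every $z\in Q^-_{1/4}$. If $r\le\frac18$ and $z\in Q_r^-$, then $Q_r^-(z)\subset Q_{2r}^-$, whence $|(Du)_{z,r}-(Du)_{0,2r}|\le cE(0,2r)^{1/2}\le cr^{1/2}$. This proves (i) for $r\le\frac18$. For larger $r$ it follows from $W\le1$.

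\emph{Case 2: $\int_{Q^-_{1/2}}(1-W)\,dz>\nu$.} The function $y=1-4(W-\frac12)_+^2$ equals $4W(1-W)$ where $W\ge\frac12$ and equals $1$ elsewhere. Thus $1-W\le y\le4(1-W)$. By Proposition \ref{prop:sub} with $\ell=\frac12$ and by \eqref{eq:normal}, Lemma \ref{lem:Harnack} applies to $y$. With $\sigma=\frac12\sqrt\nu$, and since $|B_{1/2}|\le1$, we obtain
\[
\nu<\int_{Q^-_{1/2}}y\,dz\le2\sigma^2+C_\sigma\inf_{Q_\sigma^-}y\le\frac\nu2+4C_\sigma\Bigl(1-\sup_{Q_\sigma^-}W\Bigr).
\]
This is (ii) with $\lambda=1-\nu/(8C_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Put $\kappa=\sigma\lambda^{(q-2)/2}$. If a normalized solution has property (ii), then Lemma \ref{lem:scale} applies in $Q_\sigma^-$ with $\mu=\lambda$, $m=\lambda^{(q-2)/2}$ and $K=1$. Proposition \ref{prop:alt} therefore gives
\[
\omega(r)\le\max\bigl\{c_2r^{1/2},\ \lambda\,\omega(r/\kappa)\bigr\}\qquad\text{for }0<r\le\kappa.
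\]
Choose $\alpha\in(0,\frac12]$ with $\kappa^\alpha\ge\lambda$, and let $c_3=\max\{c_2,2\kappa^{-\alpha}\}$. The bound $\omega(r)\le c_3r^\alpha$ holds on $[\kappa,1]$ because $\omega\le2$. The last display carries it from $[\kappa^j,\kappa^{j-1}]$ to $[\kappa^{j+1},\kappa^j]$, so it holds on $(0,1]$.

Now let $u$, $M$ and $K$ be as in the theorem. By Theorem \ref{thm:Lip}, $|Du|\le M$ in $Q_{2R}(z_0)$. Since $M\ge1$, we have $1\le G(t,M)\le K^2$. For $z\in Q_R(z_0)$, Lemma \ref{lem:scale} in $Q_R^-(z)\subset Q_{2R}(z_0)$ with $m=1$ gives
\[
\osc_{Q_r^-(z)}Du\le cM\Bigl(\frac{Kr}R\Bigr)^\alpha
\]
for $r\le R/K$, and this bound is trivial for $R/K<r\le R$. Any two points of $Q_R(z_0)$ at parabolic distance $d\le R/2$ lie in one of these cylinders with $r=2d$. For more distant points we use $|Du|\le M$. Hence \eqref{eq:Holder} holds on the set of Lebesgue points of $Du$, and thus for a continuous representative.
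\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Oh}]
Theorems \ref{thm:Lip} and \ref{thm:Holder} have been proved for the class \eqref{eq:class}. Applied in $Q_1$ with $b\equiv\theta$ and $a\equiv1-\theta$, they give \eqref{eq:auto} with $\beta_0=\alpha$. Since $\gamma<\beta_0=\alpha$, the remaining assertions follow from \eqref{eq:Holder} and $[Du]_{\gamma;Q_R(z_0)}\le(2R)^{\alpha-\gamma}[Du]_{\alpha;Q_R(z_0)}$.
\end{proof}

The proofs are now complete. The following remark shows that the choice of $\beta_0$ is immaterial.

\begin{remark}\label{rem:any}
Suppose that \eqref{eq:auto} is known for some $\beta_0>\alpha$. Then Corollary \ref{cor:Oh} holds with this exponent as well, by Theorem \ref{thm:Lip} and the following condensed form of the freezing argument in \cite[Section 5]{Oh}.

Let $C$ depend on $\beta_0$ and on the quantities listed in the corollary. For $(x_*,t_*)\in Q_R(z_0)$ and $r\le\min\{1,R\}$, put $\theta=1/(1+a(t_*))$ and $\mathcal Q_r=B_r(x_*)\times(t_*-\theta r^2,t_*+\theta r^2)$. Since $|Du|\le C$ in $\mathcal Q_r$, the theory of monotone operators \cite{Lions} provides a solution $w$ of $w_t=\dv\cA(t_*,Dw)$ in $\mathcal Q_r$ with the initial and lateral values of $u$. Let $e=|\cV(t_*,Du)-\cV(t_*,Dw)|$. Testing the difference of the two systems with $u-w$ and using \eqref{eq:alg}, we get
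\[
\fint_{\mathcal Q_r}e^2\,dz\le Cr^{2\beta}\fint_{\mathcal Q_r}|Du|^{q-1}|Du-Dw|\,dz\le Cr^{2\beta}\fint_{\mathcal Q_r}e\,dz,
\]
so that $\fint_{\mathcal Q_r}e^2\,dz\le Cr^{4\beta}$. As $H(t_*,|Dw|)\le C+2e^2$, we may apply \eqref{eq:auto} to $w$ after rescaling $\mathcal Q_r$ to $Q_1$. Together with $|Du-Dw|^p\le ce^2$, this gives
\[
\inf_\xi\fint_{\mathcal Q_\rho}|Du-\xi|^2\,dz\le C\Bigl(\frac r\rho\Bigr)^{n+2}r^{8\beta/p}+C\Bigl(\frac\rho r\Bigr)^{2\beta_0}\qquad\text{for }\rho\le\frac r4.
\]
For small $\rho$ we may take $r=\rho^{1-\gamma/\beta_0}$, and then both terms equal $C\rho^{2\gamma}$. Since $\theta\ge1/C$, the cylinders $\mathcal Q_\rho$ are comparable to standard ones, and Campanato's criterion \cite{DaP} yields $[Du]_{\gamma;Q_R(z_0)}\le C$.
\end{remark}

\end{document}
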